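\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\sm}{\wedge}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\MM}{\mathrm{M}}
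\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Splitting the dual motivic Steenrod algebra]{Splitting the dual motivic Steenrod algebra without leaving characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frankland and Spitzweck proved that in characteristic $p$, the free module on the Milnor monomials is a retract of $\MM\F_p \sm \MM\F_p$. Their argument imports Voevodsky's computation from characteristic zero. We give a short proof which takes place over $\F_p$ and assumes no computation of the motivic Steenrod algebra over any field. The retraction is built from power operations, which we construct by Weil restriction along a $\mu_p$-torsor. We also deduce their theorem on the slices of $\MGL$ from the Hattori--Stong theorem.
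\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two of the conjectures in \cite{VoeOpen} predict the dual motivic Steenrod algebra and the slices of algebraic cobordism. In characteristic $p$, the difficulty in both lies at the prime $p$. Frankland and Spitzweck \cite{FS} showed that each predicted object splits off from the true one. The purpose of this paper is to give simpler proofs of these two theorems, in their original generality.

\subsection*{Dual motivic Steenrod algebra}

The Milnor monomials $\om(\al) = \tau_0^{\ep_0} \xi_1^{r_1} \tau_1^{\ep_1} \cdots$, recalled in Section~\ref{sec:Dual}, define a map of left $\MM\F_p$-modules
\[
\Psi \colon \bigoplus_{\al} \Si^{p_\al,q_\al} \MM\F_p \to \MM\F_p \sm \MM\F_p.
\]
It is an isomorphism over fields of characteristic zero \cite{VoeRed, VoeEM} and, more generally, of characteristic different from $p$ \cite{HKO}. Our main goal is the following, proved in Section~\ref{sec:Retract}.

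\begin{theorem}[{\cite[Theorem~1.1]{FS}}]\label{thm:Main}
Over any base scheme $S$ that is essentially smooth over a field of characteristic $p>0$, the map $\Psi$ has an $\MM\F_p$-linear retraction.
\end{theorem}

\subsection*{Slices of algebraic cobordism}

Let $\LL_*$ be the Lazard ring, graded so that it has one polynomial generator in each positive degree. The homomorphism $\LL_n \to \pi_{2n,n}\MGL$ induces a map of $\MM\Z$-modules $\psi \colon \Si^{2n,n} \MM\Z \otimes \LL_n \to s_n \MGL$.

\begin{theorem}[{\cite{FS}}]\label{thm:Slices}
For $S$ as in Theorem~\ref{thm:Main}, the map $\psi$ has an $\MM\Z$-linear retraction.
\end{theorem}

\subsection*{Strategy}

To retract $\Psi$, one needs stable cohomology operations that detect the Milnor monomials. The usual source of operations is the action of $\Z/p$ on $X^p = \mathrm{Map}(\Z/p,X)$. It gives nothing in characteristic $p$, where the \'etale classifying space of $\Z/p$ is $\A^1$-contractible. We use the action of $\mu_p$ on $\mathrm{Map}(\mu_p,X)$ instead, and write $QX$ for its Borel construction. The proof has three steps.
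\begin{enumerate}
\item Since $\mu_p$ is infinitesimal, $Q$ preserves Nisnevich squares. The motivic cohomology of $Q(-)$ therefore defines a motivic spectrum $F$. Restriction to constant maps $\mu_p \to X$ yields maps $\rho_j \colon F \to \Si^{2j,j}\MM\F_p$.
\item The map $\rho_0$ is an isomorphism in weight zero. This is the heart of the proof. It comes down to the fact that if $K[\zeta]/(\zeta^p-g)$ is not a field, then $g$ is a $p$th power in the field $K$.
\item Since $\MM\F_p$ is effective, $\rho_0$ has a section. Composing it with the $\rho_j$ gives the reduced powers. Composites of these and the Bockstein detect the Milnor monomials.
\end{enumerate}

\subsection*{Relation to earlier work}

The proof in \cite{FS} runs over a discrete valuation ring of mixed characteristic. It relies on Voevodsky's construction and determination of the Steenrod algebra in characteristic zero, on the motivic cohomology spectrum of \cite{Spi} and its stability under base change, and on a purity theorem for that spectrum. Primozic \cite{Pri} extracted Steenrod operations from the resulting retraction. Annala and Elmanto \cite{AE} obtained operations with all the expected relations, again from characteristic zero and by purity in mixed characteristic. None of these results is used below, and neither is the Geisser--Levine theorem. Besides the basic formalism of motivic cohomology, our proof of Theorem~\ref{thm:Main} needs one substantial fact: the effectivity of $\MM\Z$. It is part of Levine's theorem $s_0\unit \cong \MM\Z$ \cite{LevCon}, which is also an input to \cite{FS}.

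Bachmann and Hopkins \cite{BH} have recently proved the stronger statement that $\Psi$ is an isomorphism, along with the Hopkins--Morel isomorphism. Their proof develops a theory of normed Hopf algebras and computes the homology of certain $\PP^1$-loop spaces. We neither use nor recover their results. They also replace arguments with cycles by an appeal to Levine's theorem.

Our construction is modeled on the total power operation of Steenrod and Voevodsky \cite{VoeRed}, and on the classical principle that a $p$th power becomes additive modulo transfers. The idea of seeking a total power operation over $B\mu_p$, through a flat version of the \'etale norms of \cite{Norms}, is proposed in \cite[Remark~1.3]{AE} but not carried out there. Away from the characteristic, Boisvert \cite{Boi} had used a $\mu_p$-action on a twisted form of $X^p$ to define operations on Chow groups. The linear algebra in Section~\ref{sec:Retract} is a form of Milnor's triangularity argument \cite{Mil}. Merkurjev \cite{Mer} applied the Hattori--Stong theorem to Chern numbers over arbitrary fields, and Section~\ref{sec:Slices} is in the same spirit.

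\subsection*{Organization}

Sections~\ref{sec:Setup} and~\ref{sec:Dual} collect the standard facts that we need. Section~\ref{sec:Weil} introduces $Q$ and contains the key calculation, Proposition~\ref{pr:Key}. The operations are constructed in Section~\ref{sec:Operations}. Theorems~\ref{thm:Main} and~\ref{thm:Slices} are proved in Sections~\ref{sec:Retract} and~\ref{sec:Slices}. The last section is independent of the others.

\section{Setup and conventions}\label{sec:Setup}

\subsection{Motivic spaces and spectra}

Base schemes are Noetherian, separated, and finite-dimensional. Unless another base is named, we work over $k = \F_p$.

\begin{notation}
A \textbf{space} is an object of the $\infty$-category of pointed motivic spaces over $k$. We put $T = \A^1/\G_m$ and omit $\Si^\infty$ from the notation. We write $H = \MM\F_p$. Cohomology has coefficients in $\F_p$ unless stated otherwise. The Thom class of a line bundle $L$ is denoted $t_L$, and $t \in \rH^{2,1}(T)$ is that of $\A^1$.
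\end{notation}

A sequence of spaces $F_n$ with bonding maps $F_n \sm T \to F_{n+1}$ defines an object $F$ of $\SH(k)$. For a compact space $Y$ and $n \in \Z$, we have \cite[Theorem~5.2]{VoeICM}
\begin{equation}\label{eq:Colim}
[Y, \Si^{2n,n} F] = \colim_r \, [Y \sm T^r, F_{n+r}],
\end{equation}
with stable maps on the left and unstable maps on the right. Levelwise maps that commute with the bonding maps up to homotopy induce a map of spectra, once homotopies are chosen.

A spectrum is \textbf{$n$-effective} if it lies in the localizing subcategory generated by the $\Si^{2n,n}X_+$ with $X$ smooth, and \textbf{effective} if this holds for $n=0$. It is enough to use connected affine $X$. Since $k$ is perfect, $\MM\Z \cong s_0\unit$ by \cite[Theorem~10.5.1]{LevCon}. For Theorem~\ref{thm:Main} we need only the following consequence.

\begin{theorem}[Levine]\label{thm:Effective}
The spectrum $H$ is effective.
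\end{theorem}

\subsection{Motivic cohomology}

Let $X$ be smooth and let $R$ be $\Z$ or $\F_p$. Then $H^{a,b}(X;R) = 0$ if $b<0$ or $a > b + \dim X$. If $X$ is connected, then $H^{*,0}(X;R) = R$, concentrated in degree zero; see \cite{MVW}. Together with $H^{1,1}(k) = k^\times/p = 0$ and the projective bundle formula, this gives
\begin{equation}\label{eq:Odd}
H^{2j+1,j+1}(\PP^N) = 0 \quad \text{for all } j \text{ and } N.
\end{equation}
The Bockstein $\beta \colon H \to \Si^{1,0}H$ acts as a graded derivation \cite[\S 8]{VoeRed}.

For a closed subset $Z$ of a smooth quasi-projective scheme $M$, let $H^{*,*}_Z(M;\Z)$ denote the reduced integral cohomology of $M/(M-Z)$. A projective morphism $f \colon M' \to M$ of such schemes with $f(Z') \subseteq Z$ has a pushforward
\[
f_* \colon H^{*,*}_{Z'}(M';\Z) \to H^{*,*}_Z(M;\Z).
\]
Pushforwards are functorial and satisfy the projection formula. They commute with smooth base change and with the long exact sequences of triples. If $f$ is a closed immersion and $f(Z') = Z$, then $f_*$ is an isomorphism, the Gysin isomorphism. See \cite[\S 1]{LevOr}, which applies over any field. If $f$ is finite flat of degree $d$, then $f_*$ preserves bidegrees and $f_*1 = d$.

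\begin{lemma}\label{lem:Radicial}
Let $f \colon M' \to M$ be finite flat, let $Z \subseteq M$ be closed, and put $Z' = f^{-1}Z$. If each point of $Z$ has exactly one preimage, with the same residue field, then $f_* \colon H^{*,*}_{Z'}(M';\Z) \to H^{*,*}_Z(M;\Z)$ is an isomorphism.
\end{lemma}

\begin{proof}
The map $Z'_{\mathrm{red}} \to Z_{\mathrm{red}}$ is finite and birational. As $k$ is perfect, it is an isomorphism of smooth schemes away from a nowhere dense closed subset $C \subset Z$. The claim holds for $Z-C \subseteq M-C$ by functoriality and the Gysin isomorphisms. It holds for $C \subseteq M$ by Noetherian induction. The five lemma finishes the proof.
\end{proof}

\section{The dual Steenrod algebra}\label{sec:Dual}

\begin{notation}
For $N \geq 2$, put $E_N = \A^N - 0$ and $B_N = E_N/\mu_p$, and let $B = \colim_N B_N$. The smooth scheme $B_N$ is the complement of the zero section in $\cO(-p) \to \PP^{N-1}$. The $\mu_p$-torsor $\pi \colon E_N \to B_N$ is the relative spectrum of the algebra
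\[
\cA = \pi_*\cO_{E_N} \cong \cO \oplus \cO(1) \oplus \cdots \oplus \cO(p-1),
\]
which is locally of the form $\cO[\zeta]/(\zeta^p - g)$ for a unit $g$.
\end{notation}

Let $v \in H^{2,1}(B_N)$ be the first Chern class of $\cO(-1)$. Let $u \in H^{1,1}(B_N)$ be the class that vanishes at the base point and satisfies $\beta u = v$. The Euler class of $\cO(-p)$ is zero mod $p$, so its Gysin sequence splits. Hence $H \sm B_{N+}$ is a free $H$-module, with basis dual to the classes $u^\ep v^j$ for $\ep \in \{0,1\}$ and $0 \leq j<N$. For every space $Y$, one has
\begin{equation}\label{eq:Kunneth}
\rH^{*,*}(Y \sm B_+) = \rH^{*,*}(Y)[[u,v]]/(u^2).
\end{equation}
See \cite[\S 6]{VoeRed}. The relation $u^2=0$ holds even for $p=2$, since $H^{2,2}(k)$, $H^{1,1}(k)$, and $H^{0,1}(k)$ all vanish.

For $p^i<N$, let $\gamma_i \in \pi_{2p^i,p^i}(H \sm B_{N+})$ be the basis element dual to $v^{p^i}$. View $u$ and $v$ as maps from $B_{N+}$ to suspensions of $H$. The Milnor classes are
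\begin{equation}\label{eq:Milnor}
\begin{aligned}
\tau_i &= (1 \sm u)\gamma_i \in \pi_{2p^i-1,\,p^i-1}(H \sm H), && i \geq 0, \\
\xi_i &= (1 \sm v)\gamma_i \in \pi_{2p^i-2,\,p^i-1}(H \sm H), && i \geq 1.
\end{aligned}
\end{equation}
In other words, they are the coefficients in the coaction
\begin{equation}\label{eq:Coaction}
u \mapsto u + \sum_{i \geq 0} \tau_i \otimes v^{p^i}, \qquad v \mapsto v + \sum_{i \geq 1} \xi_i \otimes v^{p^i}.
\end{equation}
Let $\al = (\ep_0,r_1,\ep_1,\ldots)$ range over the finitely supported sequences with $\ep_i \in \{0,1\}$ and $r_i \geq 0$. Write $(p_\al,q_\al)$ for the bidegree of $\om(\al) = \tau_0^{\ep_0}\xi_1^{r_1}\tau_1^{\ep_1}\cdots$. Then $\Psi$ is the map of left $H$-modules whose components are the $\om(\al)$. The same definitions apply over $S$.

\begin{lemma}\label{lem:Base}
It suffices to prove Theorem~\ref{thm:Main} over $k$.
\end{lemma}

\begin{proof}
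Every field of characteristic $p$ is essentially smooth over $k$, and essentially smooth pullback preserves the ring spectrum $\MM\F_p$ \cite[Lemma~A.2, Theorem~4.18]{Hoy}. So pullback along $S \to \Spec k$ preserves $\MM\F_p$. It also preserves $B_N$, $u$, and $v$, hence the classes $\gamma_i$, $\tau_i$, $\xi_i$, hence $\Psi$. A retraction of $\Psi$ over $k$ thus pulls back to one over $S$.
\end{proof}

\section{Weil restriction along a \texorpdfstring{$\mu_p$}{mu p}-torsor}\label{sec:Weil}

\subsection{The functor \texorpdfstring{$Q$}{Q}}

For a $B_N$-scheme $V$, write $V' = V \times_{B_N} E_N$, and denote the projection again by $\pi \colon V' \to V$.

\begin{definition}
For a smooth quasi-projective $k$-scheme $X$, let $Q_NX$ be the Weil restriction of $X \times E_N$ along $\pi$. It is the $B_N$-scheme characterized by
\[
\Hom_{B_N}(V, Q_NX) = \Hom_k(V',X).
\]
\end{definition}

This scheme exists and is smooth over $B_N$ \cite[\S 7.6]{BLR}. The functor $Q_N$ takes products to fiber products over $B_N$. The scheme $Q_N\A^1$ is the total space of $\cA$, and $Q_N\G_m = \cA^\times$ is its open subscheme of units. Since $E_N' = E_N \times \mu_p$ and $\mu_p \cong \Spec k[\varepsilon]/(\varepsilon^p)$, we have
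\begin{equation}\label{eq:Jets}
(Q_NX)' = E_N \times JX,
\end{equation}
where $JX$ is the scheme of $(p-1)$-jets of $X$. It is an iterated affine-space bundle over $X$. In particular, $Q_NX$ and $(Q_NX)'$ are connected if $X$ is.

\begin{lemma}\label{lem:Colimits}
The functor $X \mapsto (Q_NX)_+$ extends to a colimit-preserving functor $Q_N$ from spaces to spaces, with $Q_N(X_+) = (Q_NX)_+$.
\end{lemma}

\begin{proof}
We have $Q_N\emptyset = \emptyset$, and $Q_N(X \times \A^1) \to Q_NX$ is a vector bundle. By the universal property of motivic spaces, it remains to check that $Q_N$ preserves elementary Nisnevich squares.

The $p$th power of a section of $\cA$ lies in $\cO$. So the absolute Frobenius of $V'$ factors as $\varphi \circ \pi$ for a universal homeomorphism $\varphi \colon V \to V'$, natural in $V$. Precomposition with $\varphi$ defines a morphism $Q_NX \to X$. Let $U \to X$ be \'etale. By topological invariance of the \'etale site \cite[Tag~04DZ]{Stacks}, lifts of a map $x \colon V' \to X$ to $U$ correspond bijectively to lifts of $x\varphi$. This says that
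\[
Q_NU = Q_NX \times_X U.
\]
Elementary Nisnevich squares are stable under base change, so the claim follows.
\end{proof}

Put $Q = \colim_N Q_N$, which also preserves colimits. As usual for Borel constructions,
\begin{equation}\label{eq:Stable}
\rH^{*,b}(QY;\Z) \cong \rH^{*,b}(Q_NY;\Z) \quad \text{for } N>b.
\end{equation}
Indeed, it suffices to treat $Y = X_+$. The part of $Q_{N+1}X$ lying over $(E_N \times \A^1)/\mu_p$ is a line bundle over $Q_NX$. Its complement is smooth of codimension $N$, so it does not affect cohomology in weights below $N$.

\subsection{Products and Thom classes}

The projections $Q_N(X_1 \times X_2) \to Q_NX_i$ induce a natural map $Q(Y_1 \sm Y_2) \to QY_1 \sm QY_2$. Classes $z$ on $QY_1$ and $w$ on $QY_2$ thus have a product $zw$ on $Q(Y_1 \sm Y_2)$. The projection $(X \times B_N)' \to X$ defines a map $X \times B_N \to Q_NX$ compatible with products. It induces a natural map
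\[
\delta \colon Y \sm B_+ \to QY
\]
satisfying $\delta^*(zw) = \delta^*z \cdot \delta^*w$.

\begin{notation}
For $z \in \rH^{2pn,pn}(QY;\Z)$ and $j \in \Z$, let
\[
z_j \in \rH^{2n+2j,\,n+j}(Y)
\]
be the coefficient of $v^{n(p-1)-j}$ in the mod $p$ reduction of $\delta^*z$, expanded as in \eqref{eq:Kunneth}. It is zero if the exponent is negative.
\end{notation}

Since $u^2=0$, we have
\begin{equation}\label{eq:Product}
(zw)_l = \sum_{i+j=l} z_i w_j.
\end{equation}

Let $L$ be a line bundle on $X$. Then $Q_NL \to Q_NX$ is a vector bundle of rank $p$, and the open subscheme $Q_N(L-X)$ misses its zero section. Its Thom class therefore restricts to a class on $Q_N\Th(L) = Q_NL/Q_N(L-X)$. Using \eqref{eq:Stable}, we let
\[
\theta_L \in \rH^{2p,p}(Q\Th(L);\Z)
\]
be the \emph{negative} of this class. For the trivial line bundle over a point, we obtain $\theta \in \rH^{2p,p}(QT;\Z)$.

\begin{lemma}\label{lem:Thom}
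\begin{enumerate}
\item Modulo $p$, we have $\delta^*\theta_L = t_L \, (v^{p-1} - c_1(L)^{p-1})$. In particular, $(z\theta)_j = z_j t$ for all $z$ and $j$.
\item The pullback $\pi^*\theta$ vanishes in the integral cohomology of $\cA'/(\cA^\times)'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The restriction of $Q_NL$ to $X \times B_N$ is $L \otimes \cA = \bigoplus_{j=0}^{p-1} L(j)$, and $\delta$ includes the summand $j=0$. So $-\delta^*\theta_L$ is $t_L$ times the Euler class of the other summands. That Euler class is $\prod_{j=1}^{p-1}(c_1(L) - jv) = c_1(L)^{p-1} - v^{p-1}$.

(2) The bundle $\cA'$ is trivial with fiber $k[\varepsilon]/(\varepsilon^p)$, so the pair $(\cA',(\cA^\times)')$ is $E_N \times (\A^1,\G_m) \times \A^{p-1}$. The map $c \mapsto c + \varepsilon$ from $E_N \times (\A^1,\G_m)$ to this pair is an $\A^1$-equivalence. Its image misses the zero section, so the Thom class pulls back to zero.
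\end{proof}

\subsection{The calculation in weight zero}

\begin{proposition}\label{pr:Key}
Let $X$ be smooth, affine, and connected. For $a \in \Z$, put
\[
G^a(X) = \colim_n \rH^{2pn+a,\,pn}(Q(X_+ \sm T^n);\Z),
\]
where the transition maps multiply by $\theta$. Then $G^a(X) = 0$ for $a \neq 0$. The group $G^0(X)$ is killed by $p$ and is generated by the image of $1 \in \rH^{0,0}(Q(X_+);\Z)$.
\end{proposition}

\begin{proof}
Coefficients are integral throughout this proof. Fix $n$ and take $N>p(n+1)$. By \eqref{eq:Stable}, we may compute the terms $n$ and $n+1$ of the colimit with $Q_N$. Let
\[
M = Q_N(X \times \A^n) = Q_NX \times_{B_N} \cA^{\oplus n},
\]
and let $C = Q_NX$ be the zero section of this vector bundle. Let $Z \supseteq C$ be the closed complement of $Q_N(X \times (\A^n-0))$ in $M$. The $n$th term of the colimit is then $H_Z^{2pn+a,pn}(M)$.

A point of $M$ with residue field $K$ determines elements $f_1,\ldots,f_n$ of the local ring $\cA_K = K[\zeta]/(\zeta^p-g)$. The point lies in $Z$ if and only if no $f_i$ is a unit, and it lies in $C$ if and only if every $f_i$ is zero. At a point of $Z-C$, the ring $\cA_K$ therefore contains a nonzero nonunit, so it is not a field. Hence $g$ is a $p$th power in $K$, and the residue field of $\cA_K$ is $K$. Since $\Spec \cA_K$ is the fiber of $\pi \colon M' \to M$ over our point, Lemma~\ref{lem:Radicial} applies to $Z-C \subseteq M-C$. We obtain a map of exact sequences
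\[
\xymatrix @C=1.3pc {
H^{*,pn}_{C'}(M') \ar[r] \ar[d]^{\pi_*} & H^{*,pn}_{Z'}(M') \ar[r] \ar[d]^{\pi_*} & H^{*,pn}_{Z'-C'}(M'-C') \ar[r] \ar[d]^{\pi_*}_{\cong} & H^{*+1,pn}_{C'}(M') \ar[d]^{\pi_*} \\
H^{*,pn}_{C}(M) \ar[r] & H^{*,pn}_{Z}(M) \ar[r] & H^{*,pn}_{Z-C}(M-C) \ar[r] & H^{*+1,pn}_{C}(M).
}
\]
The schemes $C$ and $C'$ are smooth and connected, of codimension $pn$. So $H^{*,pn}_C(M)$ and $H^{*,pn}_{C'}(M')$ are both $\Z$, concentrated in degree $2pn$ and generated by the Thom class. The map $\pi_*$ between them is multiplication by $p$, so it is injective. The Thom class in $H^{2pn,pn}_C(M)$ maps to $\pm\theta^n$ in $H^{2pn,pn}_Z(M)$.

Let $z \in H_Z^{2pn+a,pn}(M)$, and write its restriction to $M-C$ as $\pi_*y$. Since the right vertical map is injective, $y$ extends to a class $z' \in H_{Z'}^{2pn+a,pn}(M')$. By exactness of the bottom row,
\[
z = \pi_*z' + c\,\theta^n
\]
for some $c \in \Z$, where the last term is absent if $a \neq 0$.

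By smooth base change, the projection formula, and Lemma~\ref{lem:Thom}(2), every pushforward is killed by the transition map:
\[
(\pi_*z')\,\theta = \pi_*(z' \cdot \pi^*\theta) = 0.
\]
So in the colimit, $z$ equals $c \cdot 1$ if $a=0$ and vanishes otherwise. Taking $n=0$ and $z'=1$ in the last display shows that $p \cdot 1 = \pi_*1$ also vanishes in the colimit.
\end{proof}

\section{Power operations}\label{sec:Operations}

By Lemma~\ref{lem:Colimits}, $Q$ has a right adjoint. Applying it to the Eilenberg--MacLane space $K(\Z(pn),2pn)$ gives a space $F_n$ with
\[
[Y,F_n] = \rH^{2pn,pn}(QY;\Z).
\]
By the Yoneda lemma, multiplication by $\theta$ defines bonding maps $F_n \sm T \to F_{n+1}$, and hence a spectrum $F$. For $j \geq 0$, the natural transformations $z \mapsto z_j$ define maps $F_n \to K(\F_p(n+j),2n+2j)$. By Lemma~\ref{lem:Thom}(1), these commute with the bonding maps up to homotopy. They give maps of spectra
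\[
\rho_j \colon F \to \Si^{2j,j}H
\]
such that $\rho_j z = z_j$ whenever $z \in [Y,F_n]$ is regarded as a stable map $Y \to \Si^{2n,n}F$.

\begin{lemma}\label{lem:Rho}
For every effective spectrum $W$, the map $\rho_0 \colon [W,F] \to [W,H]$ is bijective.
\end{lemma}

\begin{proof}
It suffices to treat the generators $W = \Si^{-a,0}X_+$, with $a \in \Z$ and $X$ smooth, affine, and connected. Apply \eqref{eq:Colim} with $(Y,n) = (S^{-a} \sm X_+,0)$ if $a \leq 0$, and with $(Y,n) = (X_+ \sm \G_m^{\sm a},a)$ if $a>0$. Since $Q$ commutes with simplicial suspension, both cases give $[W,F] = G^a(X)$. On the other side, $[W,H] = H^{a,0}(X)$ is $\F_p$ for $a=0$ and zero otherwise. As $\rho_0(1) = 1$, the claim follows from Proposition~\ref{pr:Key}.
\end{proof}

\begin{definition}
By Theorem~\ref{thm:Effective} and Lemma~\ref{lem:Rho}, there is a unique map $\sigma \colon H \to F$ with $\rho_0\sigma = \id$. For $i,j \geq 0$, put
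\[
D^j = \rho_j\sigma \colon H \to \Si^{2j,j}H \qquad \text{and} \qquad P^i = (-1)^i D^{i(p-1)}.
\]
\end{definition}

\begin{lemma}\label{lem:Cartan}
\begin{enumerate}
\item Let $Y$ be a space whose suspension spectrum is $n$-effective, and let $z \in [Y,F_n]$. Then $z_j = 0$ for $j<0$, and $z_j = D^jz_0$ for $j \geq 0$.
\item For $\nu=1,2$, let $Y_\nu$ be a compact space whose suspension spectrum is $n_\nu$-effective, and let $y_\nu \in \rH^{2n_\nu,n_\nu}(Y_\nu)$. Then on $Y_1 \sm Y_2$ we have
\[
D^l(y_1y_2) = \sum_{i+j=l} D^iy_1 \cdot D^jy_2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An $n$-effective spectrum has no cohomology in weights below $n$, which gives the first claim. The stable maps $z$ and $\sigma z_0$ from $Y$ to $\Si^{2n,n}F$ agree after composing with $\rho_0$. So they are equal by Lemma~\ref{lem:Rho}. Now apply $\rho_j$.

(2) The operations are stable, so we may replace $(Y_\nu,y_\nu)$ by $(Y_\nu \sm T^r, y_\nu t^r)$. By \eqref{eq:Colim}, we may then assume that $\sigma y_1$ and $\sigma y_2$ come from classes $z \in [Y_1,F_{n_1}]$ and $w \in [Y_2,F_{n_2}]$. Thus $z_0 = y_1$ and $w_0 = y_2$. Apply (1) to $z$, $w$, and $zw$, and use \eqref{eq:Product}.
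\end{proof}

\begin{notation}
Let $u_l,v_l \in H^{*,*}(B_N^m)$ be the pullbacks of $u,v$ from the $l$th factor, and let $R_m$ be the $\F_p$-subalgebra they generate. For a variable $x$, put $P_x = \sum_{i \geq 0} x^iP^i$.
\end{notation}

\begin{proposition}\label{pr:Operations}
The operation $P_x$ restricts to a ring homomorphism $R_m \to R_m[x]$, with
\[
P_x(u_l) = u_l \qquad \text{and} \qquad P_x(v_l) = v_l + x\,v_l^p.
\]
\end{proposition}

\begin{proof}
The Thom space of a line bundle $L$ is $1$-effective. Apply Lemma~\ref{lem:Cartan}(1) to $z = \theta_L$. By Lemma~\ref{lem:Thom}(1), we get
\[
D^{p-1}t_L = -t_L\,c_1(L)^{p-1} \qquad \text{and} \qquad D^jt_L = 0 \ \text{ for } j \neq 0,p-1.
\]
Taking $L = \cO(-1)$ and restricting to the zero section gives $D^{p-1}v = -v^p$, and $D^jv = 0$ for $j \neq 0,p-1$.

Next take $L = \cO(-p)$, whose first Chern class is zero mod $p$. Consider the cofiber sequence of pointed spaces
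\begin{equation}\label{eq:Cofiber}
B_N \to \PP^{N-1} \to \Th(L).
\end{equation}
The coboundary of $u$ lies in $\rH^{2,1}(\Th(L)) = \F_p \cdot t_L$, so it is killed by $D^j$ for $j>0$. For such $j$, the class $D^ju$ thus comes from $\PP^{N-1}$, and it vanishes by \eqref{eq:Odd}.

The sequence \eqref{eq:Cofiber} also shows that the pointed space $B_N$ has a $1$-effective suspension spectrum, since the other two terms do. So Lemma~\ref{lem:Cartan}(2) applies to external products of copies of $v$ and of the suspension of $u$, which lies in $\rH^{2,1}(S^1 \sm B_N)$. By stability, the same formula holds for external products of copies of $u$ and $v$. Every nonconstant monomial in the $u_l,v_l$ is pulled back from such a product. Also $D^j1 \in H^{2j,j}(k)$ is zero for $j>0$. Hence $\sum_j s^jD^j$ acts on $R_m$ by the substitution $u_l \mapsto u_l$, $v_l \mapsto v_l - s^{p-1}v_l^p$. This is the claim, with $x = -s^{p-1}$.
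\end{proof}

\section{Retract of the dual Steenrod algebra}\label{sec:Retract}

A map of spectra $\phi \colon H \to \Si^{a,b}H$ is adjoint to a map of left $H$-modules $\widetilde\phi \colon H \sm H \to \Si^{a,b}H$. For $\om \in \pi_{*,*}(H \sm H)$, put $\langle \phi,\om \rangle = \widetilde\phi \circ \om \in \pi_{*,*}H$.

\begin{lemma}\label{lem:Dual}
There are maps $\phi_\al \colon H \to \Si^{p_\al,q_\al}H$ such that $\langle \phi_\al,\om(\al') \rangle$ is $1$ for $\al' = \al$ and $0$ otherwise.
\end{lemma}

\begin{proof}
Using \eqref{eq:Milnor}, write $\om(\al)$ as a product of classes $(1 \sm y_l)\gamma_{i_l}$ for $1 \leq l \leq m$, where each $y_l$ is $u$ or $v$. Then $\om(\al)$ is the image of $\gamma_{i_1} \times \cdots \times \gamma_{i_m}$ under $1 \sm (y_1 \times \cdots \times y_m)$. So, up to a sign depending only on $\al$,
\begin{equation}\label{eq:Pairing}
\langle \phi,\om(\al) \rangle = \text{the coefficient of } v_1^{p^{i_1}} \cdots v_m^{p^{i_m}} \text{ in } \phi(y_1 \times \cdots \times y_m).
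\end{equation}
Let $\mathcal{P}$ be the $\F_p$-span of all composites of the operations $\beta$ and $P^i$. These operations preserve $R_m$. For homogeneous $\phi \in \mathcal{P}$, the coefficient \eqref{eq:Pairing} therefore lies in $\F_p$, and it is zero unless $\phi$ has bidegree $(p_\al,q_\al)$. Each bidegree contains only finitely many $\om(\al)$. So it suffices to show that the functionals $\langle -,\om(\al) \rangle \colon \mathcal{P} \to \F_p$ are linearly independent.

Fix $n$, take $N>p^n$, and consider the sequences $\al$ with $\ep_i = r_i = 0$ for $i>n$. Let $\Lambda$ be the tensor product of the polynomial algebra on even variables $x_1,\ldots,x_n$ and the exterior algebra on odd variables $e_0,\ldots,e_n$, both over $\F_p$. Extend the operations $\Lambda$-linearly to $\Lambda \otimes R_m$, with the usual sign rule, and put
\[
\Theta = (1+e_0\beta)\,P_{x_1}\,(1+e_1\beta)\,P_{x_2} \cdots P_{x_n}\,(1+e_n\beta).
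\]
Each $1+e_j\beta$ is a ring homomorphism, since $\beta$ is a derivation and $e_j^2=0$. By Proposition~\ref{pr:Operations}, $\Theta$ is a ring homomorphism as well. The same proposition gives $\Theta(u) = u + \sum_i \bar\tau_i v^{p^i}$ and $\Theta(v) = v + \sum_{i \geq 1} \bar\xi_i v^{p^i}$, where $\bar\tau_0 = e_0 + \cdots + e_n$ and, for $1 \leq i \leq n$,
\[
\bar\xi_i = \sum_{j_1<\cdots<j_i} x_{j_1}^{p^{i-1}} x_{j_2}^{p^{i-2}} \cdots x_{j_i}, \qquad
\bar\tau_i = \sum_{j_1<\cdots<j_i \leq j} x_{j_1}^{p^{i-1}} x_{j_2}^{p^{i-2}} \cdots x_{j_i}\,e_j.
\]
Regard $\Theta$ as a series in the variables of $\Lambda$ with coefficients in $\mathcal{P}$, and pair each coefficient with $\om(\al)$. By \eqref{eq:Pairing} and multiplicativity, the result is
\[
\langle \Theta,\om(\al) \rangle = \pm\,\bar\tau_0^{\ep_0}\,\bar\xi_1^{r_1}\,\bar\tau_1^{\ep_1} \cdots \in \Lambda.
\]
Order the monomials of $\Lambda$ lexicographically, with $x_1>\cdots>x_n>e_0>\cdots>e_n$. Put $h_0 = 1$ and $h_i = x_1^{p^{i-1}}x_2^{p^{i-2}} \cdots x_i$. The leading monomials of $\bar\xi_i$ and $\bar\tau_i$ are $h_i$ and $h_ie_i$. So the leading monomial of $\langle \Theta,\om(\al) \rangle$ is
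\[
h_1^{r_1+\ep_1} \cdots h_n^{r_n+\ep_n}\, e_0^{\ep_0} \cdots e_n^{\ep_n}.
\]
This determines $\al$, since $h_1,\ldots,h_n$ are multiplicatively independent. The elements $\langle \Theta,\om(\al) \rangle$ are therefore linearly independent, and so are the functionals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By Lemma~\ref{lem:Base}, we may work over $k$. By Lemma~\ref{lem:Dual}, the composite of $H$-module maps
\[
\bigoplus_\al \Si^{p_\al,q_\al}H \xrightarrow{\ \Psi\ } H \sm H \xrightarrow{\ (\widetilde\phi_\al)\ } \prod_\al \Si^{p_\al,q_\al}H
\]
is the canonical map from the sum to the product. It remains to see that this map is an isomorphism, which can be tested on the compact generators $\Si^{a,b}X_+$ of $\SH(k)$. The group $H^{p_\al-a,\,q_\al-b}(X)$ is zero once $p_\al - q_\al > a-b+\dim X$. This inequality holds for all but finitely many $\al$, because each factor $\tau_i$ contributes $p^i$ to $p_\al-q_\al$ and each factor $\xi_i$ contributes $p^i-1$. The sum and the product of these groups therefore agree.
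\end{proof}

\begin{remark}
Letting $H$ act on the right smash factor amounts to replacing $\tau_i$ and $\xi_i$ by their conjugates. This does not affect the theorem. Inverting the substitution \eqref{eq:Coaction} expresses each family as $\F_p$-polynomials in the other, and $u^2=0$ forces $\tau_i^2=0$. So the two families of monomials are bases of the same bigraded $\F_p$-vector space.
\end{remark}

\section{Retract of the slices of \texorpdfstring{$\MGL$}{MGL}}\label{sec:Slices}

In this section we work over $S$. The unit maps induce isomorphisms $\MM\Z \cong s_0\unit \cong s_0\KGL$ \cite{LevCon}, \cite[Remark~4.20]{Hoy}, and the slice functors take values in $\MM\Z$-modules \cite{GRSO}. Let
\[
\lambda \colon \Si^{2n,n}\unit \otimes \LL_n \to \MGL
\]
be the map corresponding to $\LL_n \to \pi_{2n,n}\MGL$. Then $\psi = s_n(\lambda)$.

Put $A_* = \Z[w^{\pm 1}][b_1,b_2,\ldots]$, with $|w|=1$ and $|b_i|=i$. Let $h \colon \LL_* \to A_*$ classify the formal group law obtained from $x+y-wxy$ by the change of coordinate $x + \sum_{i \geq 1} b_ix^{i+1}$. In topology, $h$ is the Hurewicz map $\pi_{2*}\mathrm{MU} \to \mathrm{KU}_{2*}\mathrm{MU}$. The Hattori--Stong theorem \cite{Hat, Sto} states that $h \colon \LL_n \to A_n$ is a split injection of abelian groups; see also \cite[Part~II, \S 14]{Ada}.

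\begin{proof}[Proof of Theorem~\ref{thm:Slices}]
Since $\KGL$ is oriented, $\KGL \sm \MGL$ is the free $\KGL$-module on the monomials in classes $b_i$ of bidegree $(2i,i)$. Its two orientations differ by the change of coordinate above \cite[\S 6]{NSO}. Taking $w$ to be the Bott element, we obtain an isomorphism
\[
\KGL \sm \MGL \cong \Si^{2n,n}\KGL \otimes A_n.
\]
Under it, the composite of $\lambda$ with $\MGL \to \KGL \sm \MGL$ becomes $\eta \otimes h$, where $\eta$ is the suspended unit of $\KGL$. Choose a retraction $r \colon A_n \to \LL_n$ of $h$. Then the composite
\[
\Si^{2n,n}\unit \otimes \LL_n \xrightarrow{\ \lambda\ } \MGL \to \Si^{2n,n}\KGL \otimes A_n \xrightarrow{\ 1 \otimes r\ } \Si^{2n,n}\KGL \otimes \LL_n
\]
is $\eta \otimes \id$, which induces an isomorphism on $n$th slices. Applying $s_n$ therefore gives an $\MM\Z$-linear retraction of $\psi$.
\end{proof}

\end{document}
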